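\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sob}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}

\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}
\title[Radial stability of spherical shells by second moments]
{Spherical shells in nonlocal interaction equations:\\
radial stability and instability by second moments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Balagu\'e, Carrillo, Laurent and
Raoul on the radial stability and instability of spherical shells for
nonlocal interaction equations. One inequality for the second moment about
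the shell gives exponential convergence when the initial support is close to
the shell. Truncating this moment at a fixed distance gives convergence for
data with unbounded support, with a rate. Instability follows from the
monotonicity of the variance. We also derive the stability threshold for
power law potentials.
\end{abstract}

\maketitle

\section{Introduction}

Swarms, granular media and other large systems of particles with long range
pairwise forces are often described by the equation
\begin{equation}\label{pde}
\partial_t\mu+\operatorname{div}(\mu v)=0,\qquad v=-\nabla W*\mu .
\end{equation}
Here $\mu_t$ is a probability measure on $\R^N$, $N\ge2$, and the potential
$W(x)=k(|x|)$ belongs to $C^2(\R^N\setminus\{0\})$. If $W$ is repulsive at
short distances and attractive at long ones, the two effects may balance on
a sphere.

\begin{definition}[Shell]
We write $\delta_R$ for the uniform probability measure on
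$\partial B(0,R)$, and $\sigma$ for the one on $S=\partial B(0,1)$.
\end{definition}

The radial velocity that $\delta_\eta$ induces at distance $r$ from the
origin is
\begin{equation}\label{omega}
\omega(r,\eta)=-\int_S\partial_{x_1}W(re_1-\eta y)\,d\sigma(y).
\end{equation}
Thus $\delta_R$ is stationary exactly when $\omega(R,R)=0$. For such a shell
we set, whenever the derivatives exist,
\begin{equation}\label{AB}
A=\partial_1\omega(R,R),\qquad B=\partial_2\omega(R,R),\qquad
\kappa=-\max(A,A+B).
\end{equation}
The number $A$ governs the fattening of the shell, and $A+B$ governs a shift
of its radius. The main result of Balagu\'e, Carrillo, Laurent and Raoul
\cite{BCLR} consists of the following statements, which are Theorems 3, 5
and 6 in the arXiv version of their paper.
\begin{enumerate}
\item[\bf(I)] If $A>0$, or if the repulsion is so singular that
$\partial_1\omega$ blows up on the diagonal, no radial $L^p$-solution
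converges weakly to $\delta_R$.
\item[\bf(II)] If $\kappa>0$, radial solutions initially supported near the
shell converge to it exponentially, at every rate $\gamma<\kappa$.
\item[\bf(III)] Under further sign and growth conditions on $\omega$,
closeness in a Wasserstein distance $d_\alpha$, $\alpha<\infty$, is enough
for convergence.
\end{enumerate}

The closest earlier work is that of Fellner and Raoul \cite{FR}, who proved
local stability of sums of Dirac masses on the line. The linear stability of
rings was studied in \cite{KSUB}. Later, Davies, Lim and McCann \cite{DLM}
and Frank and Matzke \cite{FM} showed that shells minimize the interaction
energy for certain power laws, and \cite{DLM} deduces Lyapunov stability
without symmetry. These variational results do not contain (I)--(III), and
we know of no proof of those statements other than the original one.

Our purpose is to give a simpler proof. In \cite{BCLR}, (II) is obtained by
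linearizing the equations for the diameter of the radial support and for the
mean radius. For (III) these quantities are redefined after discarding a
mass $\sqrt\eps$ at each end. The estimates are run once for stability and
again for convergence, and then $\eps$ is sent to zero. We truncate in space
rather than in mass. For a fixed $h>0$ and the law $\hat\mu_t$ of $|x|$
under $\mu_t$, put
\begin{equation}\label{Qtau}
Q(t)=\int\min\{(r-R)^2,h^2\}\,d\hat\mu_t(r),\qquad
\tau(t)=\int_{|r-R|>h}|r-R|^\alpha\,d\hat\mu_t(r).
\end{equation}
One Taylor expansion at $(R,R)$ and the Cauchy--Schwarz inequality give
\[
Q'\le-2\gamma Q+C\tau ,
\]
and $\tau$ decreases to zero because distant particles move toward the
shell. This proves (III). In (II) there is no tail, and the decay of the
second moment controls the ends of the support.

Second moments are a standard tool for attractive potentials; see
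\cite{CMV} and, closest to our use, \cite[Section 2]{GS}. There the kernel
is translation invariant and the mean is conserved, and neither is true of
the radial equation. We also keep two ideas of \cite{BCLR}: the outward
barrier in (I) and the inward drift of the tail in (III). For (I) the main
saving is in the study of $\omega$, where elementary estimates replace the
hypersurface lemmas of \cite{BCLR}.

The paper is organized as follows. Section \ref{sec:prel} fixes the notions
of solution and describes $\omega$ near the diagonal. Section \ref{sec:inst}
proves (I). Section \ref{sec:stab} proves (II) and (III), using only the
definitions of Section \ref{sec:sol}. Section \ref{sec:power} treats power
laws, and the appendix contains a bound for thin annuli. No result of
\cite{BCLR} is used in the proofs.

\section{Preliminaries}\label{sec:prel}

\subsection{The radial equation and its solutions}\label{sec:sol}

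For radial measures, \eqref{pde} reads
\begin{equation}\label{radial}
\partial_t\hat\mu+\partial_r(\hat\mu\hat v)=0,\qquad
\hat v(t,r)=\int_{[0,\infty)}\omega(r,\eta)\,d\hat\mu_t(\eta).
\end{equation}
A radial solution is a weakly continuous curve of probability measures,
defined for $t\ge0$, which solves \eqref{radial} in distributions. Its
Wasserstein distance to the shell is
\[
d_\alpha(t):=d_\alpha(\mu_t,\delta_R)=\|r-R\|_{L^\alpha(\hat\mu_t)},
\qquad1\le\alpha\le\infty .
\]
As in \cite{BCLR}, each of (I)--(III) concerns its own class of solutions.

\begin{definition}[$L^p$-solutions]
Let $p,q\in(1,\infty)$ be conjugate and let $\nabla W$ belong to the Sobolev
space $\Sob^{1,q}(\R^N)$. An $L^p$-solution is a curve of probability
densities $\mu\in C([0,\infty);L^p(\R^N))$ solving \eqref{pde} in
distributions.
\end{definition}

This is the setting of \cite{BLR}. By H\"older's inequality, $v$ is
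continuous, bounded and Lipschitz in $x$, uniformly on bounded time
intervals. For such a field, every weakly continuous probability solution of
the continuity equation is the push-forward of $\mu_0$ by the flow
\cite[Proposition 8.1.8]{AGS}. If the supports of $\mu_t$ lie in a fixed
ball, it suffices that $\nabla W\in\Sob^{1,q}_{\rm loc}$, since $W$ can then
be cut off at large distances.

For the stability results we use one of two conditions.
\begin{enumerate}
\item[$(\mathbf S_\infty)$] The minimum $r_1(t)$ and the maximum $r_2(t)$ of
$\supp\hat\mu_t$ are locally absolutely continuous, and
$r_i'=\hat v(t,r_i)$ a.e.
\item[$(\mathbf S_\alpha)$] The curve $\mu_t$ is continuous for $d_\alpha$.
The quantiles $\varphi(t,\xi)=\inf\{r:\hat\mu_t([0,r])\ge\xi\}$, $0<\xi<1$,
are locally absolutely continuous in $t$, and
$\partial_t\varphi=\hat v(t,\varphi)$ a.e.
\end{enumerate}
These are taken from the regularity assumed in \cite[Section 4]{BCLR}. There
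continuity for $d_\alpha$ follows from the hypothesis (HMR) if $\alpha\le2$.
For $\alpha>2$ it is assumed tacitly in Step 2 of the proof of Theorem 6. We
call $t\mapsto\varphi(t,\xi)$ a particle, and recall that $\hat\mu_t$ is the
image of Lebesgue measure on $(0,1)$ under $\varphi(t,\cdot)$.

\subsection{The function $\omega$ near the diagonal}

Under $\sigma$, the distance $s=|e_1-y|$ has density
\begin{equation}\label{density}
c_N\,s^{N-2}(1-s^2/4)^{(N-3)/2},\qquad0<s<2 .
\end{equation}
Accordingly, a radial function $g$ is called \emph{integrable on
hypersurfaces} if $\int_0^1|g(s)|s^{N-2}ds<\infty$. From
$|re_1-\eta y|^2=(r-\eta)^2+r\eta|e_1-y|^2$ and $|e_1-y|\le2$ we get the
inequality of Dunkl and Williams \cite{DW},
\begin{equation}\label{DW}
|re_1-\eta y|\ge\tfrac12(r+\eta)|e_1-y| .
\end{equation}

\begin{lemma}[Behavior of $\omega$]\label{lem:omega}
Let $\nabla W\in\Sob^{1,q}(\R^N)$ and $R>0$. The limits below are taken as
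$(r,\eta)\to(R,R)$ with $r\ne\eta$.
\begin{enumerate}
\item[(a)] For every $r_0>0$, $\omega$ is bounded and continuous on
$[r_0,\infty)\times[0,\infty)$.
\item[(b)] If $k''$ and $k'(s)/s$ are integrable on hypersurfaces, then
$\partial_1\omega(R,R)$ exists and is the limit of
$(\omega(r,\eta)-\omega(\eta,\eta))/(r-\eta)$.
\item[(c)] If $\Delta W$ is negative near the origin and not integrable on
hypersurfaces, then $\partial_1\omega(r,\eta)\to+\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $g(s)=\sup_{t\ge s}|k'(t)|$, which is finite because
$k'\in\Sob^{1,q}(1,\infty)$. For $s<1$ we have $g(s)\le g(1)+\int_s^1|k''|$,
and $\int_0^1|k''(s)|s^{N-1}ds<\infty$. By Fubini's theorem $g$ is
integrable on hypersurfaces. By \eqref{DW}, the integrand in \eqref{omega}
is dominated by $g(r_0|e_1-y|/2)\in L^1(\sigma)$.

(b) With $\rho=\eta+\theta(r-\eta)$, the quotient equals
\[
-\int_0^1\!\!\int_S\partial_{x_1}^2W(\rho e_1-\eta y)\,d\sigma(y)\,d\theta .
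\]
The integrand is bounded by $|k''(s)|+|k'(s)|/s$, where
$s=|\rho e_1-\eta y|$. By Lemma \ref{lem:annulus} of the appendix, $s$ has
density at most $Cs^{N-2}$ near $0$, uniformly in $(r,\eta)$. So the
integrands are uniformly integrable. They converge for $y\ne e_1$, hence the
quotient has a finite limit. Taking $\eta=R$ identifies it.

(c) The divergence of $-\nabla W*\delta_\eta=\omega(|x|,\eta)x/|x|$ gives,
for $r\ne\eta$,
\[
\partial_1\omega(r,\eta)+\frac{N-1}{r}\,\omega(r,\eta)
=-\int_S\Delta W(re_1-\eta y)\,d\sigma(y).
\]
Since $-\Delta W$ is bounded below on bounded sets, Fatou's lemma and
\eqref{density} show that the right side tends to $+\infty$. By (a),
$\omega$ stays bounded.
\end{proof}

\section{The fattening instability}\label{sec:inst}

\begin{theorem}[Radial instability]\label{thm:inst}
Suppose that $\omega(R,R)=0$ and that either
\begin{enumerate}
\item[(i)] $k''$ and $k'(s)/s$ are integrable on hypersurfaces and $A>0$, or
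\item[(ii)] $\Delta W$ is negative near the origin and not integrable on
hypersurfaces.
\end{enumerate}
Then no radial $L^p$-solution converges weakly-$*$ to $\delta_R$ as
$t\to\infty$.
\end{theorem}

\begin{proof}
\emph{Step 1: Two signs.} We claim that for small $h>0$, and every
probability measure $\nu$ on $I=[R-h,R+h]$ with mean $\bar r$,
\begin{equation}\label{signs}
\omega(R-h,R)<0<\omega(R+h,R),\qquad
J(\nu):=\iint(r-\bar r)\,\omega(r,\eta)\,d\nu(r)\,d\nu(\eta)\ge0 .
\end{equation}
Note that $J$ is unchanged if a function of $\eta$ is subtracted from
$\omega$. In case (i), Lemma \ref{lem:omega}(b) gives
$|\omega(r,\eta)-\omega(\eta,\eta)-A(r-\eta)|\le\frac A2|r-\eta|$ on $I^2$.
Taking $\eta=R$ proves the first claim. If $V$ is the variance of $\nu$,
Cauchy--Schwarz gives $J\ge AV-\frac A2\sqrt V\sqrt{2V}\ge0$. In case (ii),
Lemma \ref{lem:omega}(a),(c) shows that $\omega(\cdot,\eta)$ is strictly
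increasing on $I$ for $\eta\in I$. This proves the first claim, and the
second follows on subtracting $\omega(\bar r,\eta)$.

\emph{Step 2: Conclusion.} Suppose that $\mu_t\to\delta_R$. No mass is lost
in the limit, so the convergence holds against bounded continuous functions.
Thus $\hat v(t,R\pm h)\to\omega(R\pm h,R)$ by Lemma \ref{lem:omega}(a), and
after some time $T$ no characteristic enters $I$. For $t\ge T$ the mass
$\hat\mu_t(I)$ is nonincreasing and tends to $1$, so it equals $1$. The
variance $V(t)$ of $\hat\mu_t$ then tends to $0$, while
$V'=2J(\hat\mu_t)\ge0$. Hence $V(T)=0$ and $\mu_T$ is a shell, which is
impossible for a density.
\end{proof}

\section{Stability under radial perturbations}\label{sec:stab}

Throughout this section $\omega\in C^1((0,\infty)^2)$, $\omega(R,R)=0$ and
$\kappa>0$; the last condition means that $A<0$ and $A+B<0$. Fix
$\gamma\in(0,\kappa)$ and put $\eps=(\kappa-\gamma)/2$. Choose $h\in(0,R)$
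so that
\begin{equation}\label{taylor}
|\omega(r,\eta)-A(r-R)-B(\eta-R)|\le\eps\,(|r-R|+|\eta-R|)
\end{equation}
for all $r,\eta\in I:=[R-h,R+h]$. Both stability theorems rest on the
following inequality.

\begin{lemma}[Dissipation of the second moment]\label{lem:diss}
Let $\nu\ge0$ be a measure on $I$ of mass $m\le1$, and let
$M=\int(r-R)^2d\nu$. Then
\[
\iint(r-R)\,\omega(r,\eta)\,d\nu(r)\,d\nu(\eta)\le-\gamma mM .
\]
\end{lemma}

\begin{proof}
By \eqref{taylor} the left side is at most
\[
(A+\eps)mM+B\Big(\int(r-R)\,d\nu\Big)^2+\eps\Big(\int|r-R|\,d\nu\Big)^2 .
\]
Both squares lie in $[0,mM]$, and $A+\max(B,0)+2\eps=-\gamma$.
\end{proof}

\begin{theorem}[Perturbations supported near the shell]\label{thm:local}
There is $\eps_0>0$ such that every radial solution satisfying
$(\mathbf S_\infty)$ and $\supp\hat\mu_0\subset[R-\eps_0,R+\eps_0]$ obeys
\[
d_2(t)\le d_\infty(t)\le C_\gamma e^{-\gamma t}d_\infty(0)
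\qquad\text{for all }t\ge0\text{ and all }\gamma\in(0,\kappa).
\]
\end{theorem}

\begin{proof}
As long as $\supp\hat\mu_t\subset I$, testing \eqref{radial} with $(r-R)^2$
and using Lemma \ref{lem:diss} gives $(d_2^2)'\le-2\gamma d_2^2$. Hence
$d_2(t)\le e^{-\gamma t}d_\infty(0)$. Since $A+\eps\le-\gamma-\eps$,
\eqref{taylor} shows that $u=|r_i-R|$ satisfies
\[
u'\le-(\gamma+\eps)u+(|B|+\eps)e^{-\gamma t}d_\infty(0)\qquad\text{a.e.}
\]
By Gronwall's lemma, $d_\infty(t)\le Ke^{-\gamma t}d_\infty(0)$ with
$K=1+|B|/\eps$. If $d_\infty(0)\le h/(2K)$, the continuous function
$d_\infty$ therefore never reaches $h$, and the estimate holds for all $t$.

Let $\eps_0$ be the value of $h/(2K)$ for $\gamma=\kappa/2$. For any other
$\gamma$, the solution meets the corresponding smallness condition after a
time depending only on $\gamma$ and $\omega$, and we apply the estimate from
that time on.
\end{proof}

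We now allow a small amount of mass anywhere in space.

\begin{theorem}[Perturbations with a tail]\label{thm:tail}
Suppose in addition that $\omega\in C^1([0,\infty)^2)$, that
\begin{equation}\label{H0}
\omega(\cdot,R)>0\text{ on }(0,R),\qquad
\omega(\cdot,R)<0\text{ on }(R,\infty),\qquad\partial_1\omega(0,R)>0,
\end{equation}
and that for some $\alpha\ge1$ and $\lambda>0$
\begin{align}
\omega(r,\eta)&\le\lambda^{-1}-\lambda r^\alpha
 &&\text{if }|\eta-R|\le\lambda,\label{H1}\\
|\partial_1\omega(r,\eta)|&\le\lambda^{-1}(1+\eta^\alpha)
 &&\text{if }r\le\lambda,\label{H2}\\
|\omega(r,\eta)|&\le\lambda^{-1}(1+r^\alpha)(1+\eta^\alpha)
 &&\text{for all }r,\eta.\label{H3}
\end{align}
If a radial solution satisfies $(\mathbf S_\alpha)$, $\hat\mu_0(\{0\})=0$,
and $d_\alpha(0)$ is small enough, then $d_\alpha(t)\to0$ as $t\to\infty$.
\end{theorem}

\begin{proof}
The constants $c,C,\Lambda>0$ below do not depend on the solution.

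\emph{Step 1: The velocity outside $I$.} For $r>0$ with $|r-R|\ge h$, let
\[
G(r,\eta)=\sgn(r-R)\,\frac{\omega(r,\eta)}{r+r^\alpha}.
\]
By symmetry $\omega(0,\eta)=0$, so \eqref{H2} and \eqref{H3} give
$|G|\le C(1+\eta^\alpha)$. For $\eta$ in a neighborhood of $R$ we have
$G\le-2c$ uniformly in $r$. This follows from $\partial_1\omega(0,R)>0$ for
small $r$, from \eqref{H1} for large $r$, and from the signs in \eqref{H0}
on the remaining compact set. The two bounds together give
$G(r,\eta)\le-2c+C|\eta-R|^\alpha$ for all $\eta\ge0$. Integrating in
$\eta$, we find $\Lambda$ such that
\begin{equation}\label{inward}
d_\alpha(t)\le\Lambda\quad\Longrightarrow\quad
\sgn(r-R)\,\hat v(t,r)\le-cr\quad\text{for all }r\in[0,\infty)\setminus I .
\end{equation}
Let $d_\alpha(0)<\Lambda$, and let $T\in(0,\infty]$ be the first time at
which $d_\alpha=\Lambda$. Define $Q$ and $\tau$ by \eqref{Qtau}.

\emph{Step 2: The tail.} Let $t<T$. By \eqref{inward} no particle leaves
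$I$. A particle outside $I$ at time $t$ has therefore moved toward $I$
throughout $[0,t]$. It satisfies $e^{ct}\varphi(0,\xi)\le\varphi(t,\xi)<R$
if it is on the left, and $R<\varphi(t,\xi)\le e^{-ct}\varphi(0,\xi)$ if it
is on the right. Hence
\begin{equation}\label{tail}
\tau(t)\le\tau(0),\qquad
\tau(t)\le R^\alpha\hat\mu_0([0,Re^{-ct}])
 +e^{-\alpha ct}\int r^\alpha\,d\hat\mu_0 .
\end{equation}

\emph{Step 3: The truncated moment.} We differentiate $Q$ along the
particles. This is legitimate because $\hat v$ is bounded on $[0,T)\times I$
by \eqref{H3}, and $\partial_t\varphi=0$ a.e.\ where $\varphi\in\partial I$.
We obtain
\[
Q'(t)=2\int_I\int_{[0,\infty)}(r-R)\,\omega(r,\eta)\,
 d\hat\mu_t(\eta)\,d\hat\mu_t(r)\qquad\text{a.e.}
\]
For $\eta\in I$ apply Lemma \ref{lem:diss} to $\nu=\hat\mu_t|_I$. For
$\eta\notin I$ use $|\omega(r,\eta)|\le C|\eta-R|^\alpha$, which follows
from \eqref{H3}. This gives $Q'\le-2\gamma mM+C\tau$. Since
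$Q-mM=(1-m)(M+h^2)\le2h^{2-\alpha}\tau$, we conclude that
\begin{equation}\label{main}
Q'\le-2\gamma Q+C\tau\qquad\text{a.e.\ on }[0,T).
\end{equation}

\emph{Step 4: Conclusion.} By \eqref{tail} and \eqref{main}, for $t<T$,
\[
d_\alpha(t)^\alpha\le h^{\alpha-1}\sqrt{Q(t)}+\tau(t)
\le h^{\alpha-1}\sqrt{Q(0)+C\tau(0)}+\tau(0).
\]
Here $Q(0)\le h\,d_\alpha(0)$ and $\tau(0)\le d_\alpha(0)^\alpha$. If
$d_\alpha(0)$ is small, the right side is less than $(\Lambda/2)^\alpha$, so
$T=\infty$. Since $\hat\mu_0(\{0\})=0$, \eqref{tail} gives $\tau\to0$. Then
\eqref{main} gives $Q\to0$, and so $d_\alpha\to0$.
\end{proof}

\begin{remark}
The proof also gives a rate. If $\hat\mu_0([0,r])\le Cr^\theta$ for some
$\theta>0$, then $\tau$, $Q$ and $d_\alpha$ decay exponentially, by
\eqref{tail} and \eqref{main}. By H\"older's inequality this is the case
whenever $\mu_0\in L^p$ with $p>1$.
\end{remark}

\section{Application to power law potentials}\label{sec:power}

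In this section
\[
W(x)=\frac{|x|^a}{a}-\frac{|x|^b}{b},\qquad2-N<b<a,
\]
with $|x|^0/0$ read as $\log|x|$. We take $p$ so large that
$\nabla W\in\Sob^{1,q}_{\rm loc}$. A solution is called compactly supported
if its support is bounded on bounded time intervals. The radius and the
threshold below are those of \cite[Theorem 9]{BCLR}; for $N=2$ the threshold
appears in \cite{KSUB}. We write $\beta$ for the Beta function.

\begin{theorem}[The threshold for power laws]\label{thm:power}
There is exactly one stationary shell, and its radius is
\[
R=\frac12\left(\frac{\beta\big(\frac{b+N-1}2,\frac{N-1}2\big)}
{\beta\big(\frac{a+N-1}2,\frac{N-1}2\big)}\right)^{1/(a-b)} .
\]
\begin{enumerate}
\item[(i)] If $b\le3-N$, then $\omega$ is continuous on $(0,\infty)^2$ and
$C^1$ off the diagonal, and $\partial_1\omega\to+\infty$ at each point of
the diagonal.
\item[(ii)] If $b>3-N$, then $\omega\in C^1((0,\infty)^2)$, $A+B<0$, and $A$
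has the sign of $b_*-b$, where
\[
b_*=3-N+\frac{N-1}{a+N-3}=\frac{3a-Na-10+7N-N^2}{a+N-3}.
\]
\end{enumerate}
In case {\rm(i)}, and in case {\rm(ii)} with $b<b_*$, no compactly supported
radial $L^p$-solution converges weakly-$*$ to $\delta_R$. In case {\rm(ii)}
with $b>b_*$, the conclusion of Theorem \ref{thm:local} holds.
\end{theorem}

\begin{proof}
We have $\omega=F_b-F_a$, where
\[
F_a(r,\eta)=\int_S|re_1-\eta y|^{a-2}(r-\eta y_1)\,d\sigma(y)
\]
is homogeneous of degree $a-1$. By \eqref{density}, \eqref{DW} and dominated
convergence, $F_a$ and $F_b$ are continuous for $r>0$, $\eta\ge0$. They are
$C^1$ off the diagonal, and also on it if $b>3-N$. Since
$\Delta W\sim-(b+N-2)|x|^{b-2}$ at the origin, (i) follows from Lemma
\ref{lem:omega}(c), after a cutoff of $W$.

By \eqref{density}, $m_a:=\int_S|e_1-y|^a\,d\sigma$ equals
$2^a\beta(\frac{a+N-1}2,\frac{N-1}2)$ times a constant depending only on
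$N$. As $1-y_1=|e_1-y|^2/2$, we have $F_a(1,1)=m_a/2$. Thus
$2\omega(r,r)=m_br^{b-1}-m_ar^{a-1}$, which gives $R$.

Let $b>3-N$ and put $L=m_aR^{a-2}=m_bR^{b-2}$. Differentiating along the
diagonal gives $A+B=L(b-a)/2<0$. Moreover $4m_{a-2}/m_a=1+(N-1)/(a+N-3)$, so
\[
\partial_1F_a(1,1)=m_{a-2}+\frac{a-2}4m_a
=\frac{m_a}4\Big(a-1+\frac{N-1}{a+N-3}\Big).
\]
The same holds for $b$, and (ii) follows from
\[
A=\frac{L(a-b)}4\Big(\frac{N-1}{(a+N-3)(b+N-3)}-1\Big).
\]

Finally, $F_a(1,\cdot)$ is continuous and positive on $[0,1]$. By
homogeneity $\omega(r,\eta)<0$ whenever $r$ is large and $\eta\le r$. The
outer radius of a compactly supported $L^p$-solution follows the flow, so it
stays bounded for all time. Theorems \ref{thm:inst} and \ref{thm:local} now
give the last two assertions.
\end{proof}

Stability in Theorem \ref{thm:power} is with respect to $d_\infty$-small
perturbations, which is also how \cite{DLM} quotes the result. The last
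sentence of \cite[Theorem 9]{BCLR} refers instead to perturbations with a
tail. In that form it fails for some exponents.

\begin{remark}[The origin may trap mass]
Take $N=3$, $a=3/2$ and $b=7/5>b_*=4/3$. Then $m_a=2^{a+1}/(a+2)$, and
\[
\partial_1\omega(0,R)=-\tfrac13\Delta W(Re_1)
=\frac{b+1}3R^{b-2}\Big(1-2^{b-a}\frac{(a+1)(a+2)}{(b+1)(b+2)}\Big)<0,
\]
because $875/816>1.072>2^{1/10}$. So $\omega(\rho,R)<0$ for some
$\rho\in(0,R)$. If a compactly supported radial $L^p$-solution converges to
$\delta_R$, then eventually $\hat v(t,\rho)<0$. From then on
$\hat\mu_t([0,\rho])$ is nondecreasing and tends to $0$, so it vanishes.
This is impossible if $0\in\supp\mu_0$, since the flow is a homeomorphism
fixing the origin. Such data can be arbitrarily close to $\delta_R$ in
$d_\alpha$, for any $\alpha<\infty$.
\end{remark}

For completeness we determine when Theorem \ref{thm:tail} does apply.

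\begin{proposition}[Tails for power laws]
The hypotheses of Theorem \ref{thm:tail} on $\omega$ hold if and only if
$b\ge2$, and then one can take $\alpha=a-1$.
\end{proposition}

\begin{proof}
The hypotheses force $\omega(r,0)/r=r^{b-2}-r^{a-2}$ to be bounded near $0$,
so $b\ge2$. Conversely, let $b\ge2$. Then $b>b_*$ and $W\in C^2(\R^N)$, and
\eqref{H1}--\eqref{H3} follow from homogeneity and $F_a(1,0)=1$. By the
divergence theorem $F_a,F_b>0$ for $r>0$. To get \eqref{H0} it suffices, by
scaling, to show that $F_a(r,1)/F_b(r,1)$ is strictly increasing. So we set
$z_a(r)=r\partial_1F_a(r,1)/F_a(r,1)$ and prove that $z_a>z_b$ for $r\ne1$.

The spherical mean of $|x|^{a-2}x_1$ over $\partial B(x,\eta)$ is
$F_a(|x|,\eta)x_1/|x|$. Darboux's equation
$\Delta_x=\partial_\eta^2+\frac{N-1}\eta\partial_\eta$ for spherical means
and homogeneity give, for $r\ne1$,
\[
(1-r^2)\,rz_a'=r^2(a-1-z_a)(a+N-3-z_a)-(z_a-1)(z_a+N-1).
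\]
Thus $z_a=1+\frac{(a-2)(a+N-4)}{N+2}r^2+O(r^4)$ at $0$, while $z_a\to a-1$
at infinity. So $z_a>z_b$ at both ends.

Next, $\partial_2F_b(r,1)$ is a positive multiple of the integral of
$\Delta(|x|^{b-2}x_1)=(b-2)(b+N-2)|x|^{b-4}x_1$ over $B(re_1,1)$. It is
nonnegative, since this ball contains the mirror image of its part in
$\{x_1<0\}$. By Euler's identity, $z_b\le b-1$. At a point $r\ne1$ where
$z_a=z_b$ we would therefore have
\[
(1-r^2)(z_a-z_b)'=r(a-b)(a+b+N-4-2z_b)>0 .
\]
This excludes a first such point in $(0,1)$ and a last one in $(1,\infty)$.
\end{proof}

\section{Appendix}

We prove the bound used in Lemma \ref{lem:omega}(b).

\begin{lemma}[Distances in a thin annulus]\label{lem:annulus}
Let $r\ne\eta$ lie in $[R/2,2R]$. Let $\rho$ be uniform between $\eta$ and
$r$, and let $y$ be uniform on $S$ and independent of $\rho$. Then
$s=|\rho e_1-\eta y|$ has density at most $Cs^{N-2}$ on $(0,R/2)$, where $C$
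depends only on $N$ and $R$.
\end{lemma}

\begin{proof}
Put $\ell=|r-\eta|$ and $x=\rho y$, so that $s=|x-\eta e_1|$. The density of
$x$ in $\R^N$ is at most $C/\ell$. Write $x=\eta e_1+sz$ with $z\in S$. Then
$|2\eta sz_1+s^2|=|\rho^2-\eta^2|\le C\ell$, so $z_1$ lies within $C\ell/s$
of $-s/(2\eta)\in[-\frac12,0]$. Such $z$ form a band of measure at most
$C\ell/s$, because its center stays away from the poles. In polar
coordinates about $\eta e_1$, the density of $s$ is therefore at most
$(C/\ell)\,s^{N-1}(C\ell/s)$.
\end{proof}

\end{document}
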